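\documentclass[letterpaper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dhr}{\Delta_{\mathrm{DHR}}}
\newcommand{\bfm}{\Delta_{\mathrm{BF}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Modularity of stringlike localised sectors]{Modularity of stringlike localised sectors in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider locally covariant, Haag dual nets on three-dimensional Minkowski space that are strongly additive, are split for discs and cones, and whose two-region inclusions admit normal conditional expectations. No index or number of sectors is assumed to be finite. We prove that a stringlike localised sector braids trivially with all others if and only if it is a DHR sector, and that up to composition with DHR sectors there are only finitely many stringlike localised sectors. Consequently, if the DHR sectors are bosonic and have positive energy, the stringlike localised sectors of the Doplicher--Roberts field net form a unitary modular tensor category. This category is a crossed product of the sector category of the observables, for any compact gauge group. The results answer questions of Naaijkens and give a counterpart in $d=2+1$ of the theorem of Kawahigashi, Longo and M\"uger.
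\end{abstract}

\maketitle

\section{Introduction}
The charge of a massive particle need not be localisable in a bounded region, as it is in the theory of Doplicher, Haag and Roberts (DHR)~\cite{DHR}. Buchholz and Fredenhagen (BF) showed that it can always be localised in a spacelike cone~\cite{BF}. In $d=2+1$, the representations of a net $\alg{A}$ with this property and with finite statistics form a braided tensor $C^*$-category $\bfm^{\alg{A}}$~\cite{FG}. This is how anyons appear in algebraic quantum field theory. In the theory of topological phases, on the other hand, anyons are described by \emph{modular} categories: there are finitely many types, and each non-trivial type can be detected by braiding it with another one. These two properties are usually postulated, see e.g.~\cite{Kitaev}. Our aim is to derive them.

Naaijkens~\cite{N} observed that DHR sectors are degenerate in $\bfm^{\alg{A}}$, that is, they have trivial monodromy with every sector. He removed this obstruction to modularity by passing to the Doplicher--Roberts field net $\alg{F}$~\cite{DR}, and constructed a full and faithful braided functor
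\[
H:\bfm^{\alg{A}}\rtimes\dhr^{\alg{A}}\longrightarrow\bfm^{\alg{F}}
\]
on M\"uger's crossed product~\cite{Mueger}. Three questions remained open~\cite[Section 8]{N}. Are there degenerate sectors other than the DHR sectors? Does $\alg{F}$ have only finitely many sectors? Is $H$ an equivalence when the gauge group is infinite? In particular, he asked for an analogue of \emph{complete rationality}. This condition on a conformal net consists of strong additivity, the split property and finiteness of the two-interval index, and it implies modularity by a theorem of Kawahigashi, Longo and M\"uger~\cite{KLM}.

We answer all three questions for a class of nets that we call \emph{tame}. Tameness is modelled on complete rationality, but finiteness of the index is replaced by the mere existence of a normal conditional expectation. We also assume local covariance in the sense of~\cite{BFV}. We show that every BF representation is then a direct sum of sectors with finite statistics, that the degenerate sectors are exactly the DHR sectors, and that there are finitely many sectors up to composition with DHR sectors. In the setting of~\cite{N} it follows that $H$ is an equivalence and that $\bfm^{\alg{F}}$ is modular. In physical terms, a charge that cannot be localised in a bounded region always has a partner with which it braids non-trivially.

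The argument of~\cite{KLM} does not carry over directly, for a geometric reason. On the circle, the complement of two intervals again consists of two intervals. In the plane, the complement $S$ of two separated cones is connected: it has two wings joined by a neck. A transporter of a degenerate charge from one wing to the other turns out to be a weak limit of local observables in $S$. Nothing forces these approximants to commute with the observables in the neck, so they do not yield a compactly localised charge. Our main tool is a \emph{bridge}: a local unitary that lifts the observables of $S$ over a second region crossing the neck (Proposition~\ref{prop:bridge}). We obtain it by putting the theory on a flat surface with a handle. The bridge also allows us to shrink localisation cones, and it produces a second conditional expectation, which forces finiteness.

Let us indicate what is borrowed and what was known. The analysis of a two-region inclusion by means of charge transporters comes from~\cite{KLM}, and localised canonical endomorphisms come from~\cite{LR}. Our use of modular theory for inclusions of infinite index is in the spirit of~\cite{ILP}. The spacetime deformation argument goes back to~\cite{FNW}; it was applied to the split property in~\cite{Fewster}. The relation between DHR sectors and the failure of duality for two balls is discussed in~\cite{CHMP,CM}. For quantum spin systems, Naaijkens proved that a two-cone index is an upper bound for the global dimension~\cite{N2}. The sector theory of such systems has since been developed in general~\cite{Ogata,FLPS}, computed for Levin--Wen models~\cite{BK}, and related to the entanglement bootstrap~\cite{KO}. We know of no earlier theorem that identifies the centre of $\bfm^{\alg{A}}$, or derives modularity, for a class of relativistic nets in $d=2+1$.

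The paper is organised as follows. Section~\ref{sec:tame} contains the assumptions and the main theorem. Section~\ref{sec:transport} treats charge transporters, and in Section~\ref{sec:cov} the bridge is constructed. The BF sectors are recovered from the two-cone inclusion in Section~\ref{sec:bf}. Section~\ref{sec:centre} determines the centre and proves finiteness, and Section~\ref{sec:field} deals with the field net. We end with some open problems. An appendix lists the standard facts on von Neumann algebras that we use, labelled (A1)--(A5).

\section{Tame nets}
\label{sec:tame}
Let $\mc{O}\mapsto\alg{A}(\mc{O})$ be a net of von Neumann algebras, indexed by the double cones in $\mathbb{M}^3$ and acting irreducibly on a separable Hilbert space $\mc{H}_0$. As in~\cite{N}, we assume isotony, locality, $\alg{A}(\mc{O})\neq\mathbb{C}I$, a unique vacuum, the spectrum condition, and Haag duality for double cones and spacelike cones. We also assume covariance under a strongly continuous unitary representation of the proper orthochronous Poincar\'e group, whose action is written $\beta_g$. The quasi-local algebra is $\alg{A}$ and its defining representation is $\pi_0$. An operator is \emph{local} if it lies in some $\alg{A}(\mc{O})$.

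A DHR (resp.\ BF) representation is one that is equivalent to $\pi_0$ in the causal complement of every double cone (resp.\ spacelike cone). Those with finite statistics, i.e.\ with a conjugate, that are localised in a fixed spacelike cone form the categories $\dhr^{\alg{A}}\subset\bfm^{\alg{A}}$ of~\cite[Section 2]{N}.

We work in the time-zero plane $\mathbb{R}^2$. For an open set $X\subset\mathbb{R}^2$, let $X^c$ be the interior of its complement. Let $\R(X)$ be the von Neumann algebra generated by the algebras of the double cones based on discs in $X$. A \emph{cone} is an open sector with arbitrary apex and opening angle less than $\pi$; its causal completion is a spacelike cone. A \emph{basic region} is a set $X$ or $X^c$, where $X$ is a disc or a cone.

Compactify the plane by the circle of directions. Two regions are \emph{separated} if their closures in the compactification are disjoint, and $X\Subset Y$ means that $X$ and $Y^c$ are separated. A \emph{pair} $p=(X,Y)$ consists of two separated basic regions. Both members of a pair can be enlarged slightly, in the sense of $\Subset$, so that they still form a pair. To a pair we associate the inclusion
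\[
N_p=N(X,Y)=\R(X)\vee\R(Y)\ \subset\ B_p=B(X,Y)=\R(X^c\cap Y^c)'.
\]

\begin{definition}
The net is \emph{tame} if the following conditions hold.
\begin{enumerate}[\upshape(T1)]
\item \emph{Strong additivity:} if open sets $X_i$ cover an open set $X$ up to finitely many lines and circles, then $\alg{A}(\mc{O})\subset\bigvee_i\R(X_i)$ for each double cone $\mc{O}$ in the domain of dependence of $X$.
\item \emph{Split property:} for each pair $(X,Y)$ there is a Type I factor between $\R(X)$ and $\R(Y)'$.
\item For each pair $p$ there is a normal conditional expectation from $B_p$ onto $N_p$.
\end{enumerate}
\end{definition}

The model to keep in mind is the massive free scalar field, where $B_p=N_p$; see~\cite{Araki} for additivity and duality, and~\cite{Buchholz} for the split property for discs. For cones, (T2) is a condition on the decay of correlations that is appropriate for massive theories. Condition (T3) holds whenever the index is finite, but it leaves room for infinitely many sectors, as arise from a continuous gauge group.

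The second assumption is that the theory makes sense on other spacetimes~\cite{BFV}. Spacetimes are three-dimensional, connected, oriented, time-oriented and globally hyperbolic. Morphisms are isometric embeddings that preserve the orientations and have causally convex image.

\begin{definition}
\label{def:lc}
The net is \emph{locally covariant} if there are a functor $\mc{U}$ from spacetimes to unital $C^*$-algebras with injective unital morphisms, and representations $\pi_M$ of $\mc{U}(M)$ on separable Hilbert spaces, such that:
\begin{enumerate}[\upshape(i)]
\item the algebras of causally disjoint regions of a spacetime commute;
\item $\mc{U}(\psi)$ is an isomorphism if the image of $\psi$ contains a Cauchy surface;
\item for each morphism $\psi:M\to M'$ and each relatively compact subspacetime $\mc{O}\subset M$, the representations $\pi_M$ and $\pi_{M'}\circ\mc{U}(\psi)$ are quasi-equivalent on $\mc{U}(\mc{O})$;
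\item $\alg{A}(\mc{O})=\pi_{\mathbb{M}^3}(\mc{U}(\mc{O}))''$ for all double cones $\mc{O}$.
\end{enumerate}
\end{definition}
Conditions (i)--(iii) are Einstein causality, the time-slice axiom and local quasi-equivalence. They are used only in Lemma~\ref{lem:deform} and Proposition~\ref{prop:bridge}.

\begin{theorem}
\label{thm:main}
Let $\alg{A}$ be tame and locally covariant.
\begin{enumerate}[\upshape(i)]
\item Every BF representation is a direct sum of irreducible representations with finite statistics. There are countably many BF sectors $\rho_i$, and for every pair $p$ of cones
\[
[B_p:N_p]=\sum_i d(\rho_i)^2\in[1,\infty].
\]
\item An object of $\bfm^{\alg{A}}$ is degenerate if and only if it is a DHR representation.
\item There are finitely many BF sectors $\tau_1,\dots,\tau_n$ such that every BF sector is contained in $\gamma\otimes\tau_j$ for some $j$ and some DHR sector $\gamma$.
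\item Suppose, as in \cite[Theorem 3.6]{N}, that the DHR sectors are bosonic and translation covariant with positive energy. Then $H$ is an equivalence, and $\bfm^{\alg{F}}$ is a unitary modular tensor category.
\end{enumerate}
\end{theorem}
The four parts are Theorems~\ref{thm:index}, \ref{thm:centre}, \ref{thm:finite} and~\ref{thm:field}. From now on $\alg{A}$ is tame and locally covariant.

\section{Charge transporters}
\label{sec:transport}
By (T1) and Haag duality, $\R(X)'=\R(X^c)$ for each basic region $X$. By (T1) and irreducibility, $\R(X)$ is a factor. It is infinite: by (T2) it contains a Type I factor that contains infinitely many commuting non-trivial factors. For a pair we have $N(X,Y)\cong\R(X)\otimes\R(Y)$ by (T2), and (T1) gives
\begin{equation}
\label{eq:irr}
\R(X)'\cap B(X,Y)=\R(Y),\qquad N(X,Y)'\cap B(X,Y)=\mathbb{C}I.
\end{equation}
So the expectation in (T3) is unique and faithful (A2). A \emph{slice} of $n\in N(X,Y)$ is an element $(\id\otimes\omega)(n)\in\R(X)$, with $\omega$ a normal functional on $\R(Y)$. Every non-zero $n$ has a non-zero slice.

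Let $p=(X,Y)$ and $q=(X_1,Y_1)$ be pairs with $X\subset X_1$ and $Y\subset Y_1$. We call
\[
C=\R(X_1\cap X^c)\vee\R(Y_1\cap Y^c)
\]
the \emph{collar algebra}. It commutes with $B_p$, and $N_q=N_p\vee C$. Moreover $N_q\cap C'=N_p$, by (T1), duality and the commutation theorem for tensor products. Hence the expectation for $q$ restricts to the one for $p$. We denote all these expectations by $E$. Elements of $C$ can be moved past elements of $B_p$ and pulled out of $E$, and we will often do so.

All representations of $\alg{A}$ are assumed to be locally normal and to act on separable Hilbert spaces; this is automatic for BF representations. An operator intertwines two representations \emph{on} an open set $X$ if it intertwines their restrictions to $\R(d)$ for all discs $d\subset X$. By (T1), it is enough to check this on open sets that cover $X$ up to finitely many lines and circles. A representation is \emph{localisable} in a basic region $X$ if some unitary intertwines it with $\pi_0$ on $X^c$, and \emph{localised} in $X$ if the identity does. For discs and cones these are, by (T1), the usual notions for the causal completion of $X$.

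\begin{lemma}
\label{lem:loc}
Let $X$ be a basic region. Subrepresentations and countable direct sums of representations localisable in $X$ are localisable in $X$. If $\pi$ is irreducible and some non-zero operator intertwines $\pi_0$ and $\pi$ on $X^c$, then $\pi$ is localisable in $X$. Every representation is localisable in the exterior of any disc.
\end{lemma}
\begin{proof}
The restriction of a representation $\pi$ to $X^c$ commutes with the infinite factor $\pi(\R(d))$, for any disc $d\subset X$. By (A1), $\pi$ is therefore localisable in $X$ as soon as this restriction is quasi-equivalent to that of $\pi_0$, which is factorial. This gives the first and last assertions. If $\pi$ is irreducible, its restriction to $X^c$ is factorial too, since its centre commutes with $\pi$ on $X$ and on $X^c$. Factor representations that are not disjoint are quasi-equivalent.
\end{proof}

Let $(X,Y)$ be a pair and let $\rho$ be localised in $X$. A \emph{transporter} of $\rho$ into $Y$ is a unitary $U$ with $\rho=\Ad U$ on $Y^c$. It lies in $B(X,Y)$, and $\sigma=\Ad U^*\circ\rho$ is localised in $Y$. By duality, $\rho$ and $\sigma$ extend to normal endomorphisms of $\R(X)$ and $\R(Y)$, with
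\begin{equation}
\label{eq:trans}
Ux=\rho(x)U,\qquad yU=U\sigma(y),\qquad x\in\R(X),\ y\in\R(Y).
\end{equation}
Every transporter of an equivalent representation localised in $X$ has the form $xUy$, with unitaries $x\in\R(X)$ and $y\in\R(Y)$. By duality and (T1), the intertwiners between representations of this kind are exactly the elements of $\R(X)$ that intertwine the corresponding endomorphisms of $\R(X)$.

\begin{lemma}
\label{lem:detect}
Let $\rho$ be irreducible and localised in $X$, with a transporter $U$ into $Y$. Let $Z$ be a basic region. If some $b\in B(X,Y)$ commutes with $\R(X\cap Z^c)$ and satisfies $E(Ub)\neq0$, then $\rho$ is localisable in $Z$.
\end{lemma}
\begin{proof}
A non-zero slice of $E(Ub)$ intertwines $\pi_0$ and $\rho$ on $X\cap Z^c$, by~\eqref{eq:trans}. It does so on $X^c$ because it lies in $\R(X)$. Hence it does so on $Z^c$, and Lemma~\ref{lem:loc} applies.
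\end{proof}

\begin{prop}
\label{prop:ss}
Let $(X,Y)$ be a pair. Every representation localisable in both $X$ and $Y$ is a direct sum of irreducible ones, and there are only countably many classes of such irreducible representations. If $\rho$ is irreducible and localisable in a disc, or in both members of a pair of cones, then $\rho\circ\beta_g\cong\rho$ for every Poincar\'e transformation $g$.
\end{prop}
\begin{proof}
Let $\rho,\sigma,U$ be as in~\eqref{eq:trans} and put $Q=\rho(\alg{A})'\subset\R(X)$. Choose a pair $(X^+,Y)$ with $X\Subset X^+$, and a Type I factor $\mc{T}$ between $\R(X)$ and $\R(X^+)$. Fix a normal state $\omega$ on $\R(X^+)$. For $x\in\mc{T}$ the operator $U^*xU$ commutes with $\sigma(\R(Y))$. Therefore
\[
(\omega\otimes\id)E(U^*xU)\in\R(Y)\cap\sigma(\R(Y))'=\sigma(\alg{A})'=U^*QU.
\]
For $x\in Q$ the left hand side equals $U^*xU$. Conjugating by $U$ gives a normal conditional expectation from $\mc{T}$ onto $Q$. By (A4), $Q$ is atomic, so $\rho$ is a direct sum of irreducibles.

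Let $\rho_1,\rho_2$ be inequivalent irreducibles with transporters $U_1,U_2$. The slices of $E(U_1U_2^*)$ intertwine $\rho_2$ and $\rho_1$, so
\begin{equation}
\label{eq:orth}
E(U_1U_2^*)=0.
\end{equation}
Adjoints of transporters of different classes are thus orthonormal in the GNS space of an $E$-invariant normal state. This space is separable, which gives countability.

For the last assertion, use that a representation localisable in a disc is localisable in both members of a pair, by Lemma~\ref{lem:loc}. In either case, for $g$ in a compact neighbourhood $\mc{N}$ of the identity, $\rho\circ\beta_g$ is localisable in both members of a fixed, slightly larger pair. Let $\rho_i$ represent the irreducible classes for that pair, and let $(\xi_k)$ be dense in the unit sphere of $\mc{H}_0$. Let $\mc{N}_{ikl}$ be the set of $g\in\mc{N}$ for which some contraction $T\in\Hom(\rho_i,\rho\circ\beta_g)$ has $|\langle\xi_k,T\xi_l\rangle|\geq1/2$. These sets cover $\mc{N}$. They are closed, because the unit ball is weakly compact and $g\mapsto\rho(\beta_g(a))$ is $*$-strongly continuous for local $a$. By Baire's theorem one of them has an interior point. The stabiliser of the class of $\rho$ is then an open subgroup of a connected group.
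\end{proof}

\section{Deformations and bridges}
\label{sec:cov}
We now bring in local covariance. Its first consequence is that compactly supported diffeomorphisms of the plane act on the net, up to a small error.

\begin{lemma}
\label{lem:deform}
Let $\varphi$ be a diffeomorphism of $\mathbb{R}^2$ that is the identity off a compact set $K$, and let $\varepsilon>0$. There is an automorphism $\vartheta$ of $\alg{A}$ such that $\vartheta^{\pm1}$ map local algebras normally into local algebras, and such that for discs $d,d'$:
\begin{enumerate}[\upshape(i)]
\item $\vartheta$ acts trivially on $\R(d)$ if $\operatorname{dist}(d,K)>\varepsilon$;
\item $\vartheta(\R(d))\subset\R(d')$ if $d'$ contains the $\varepsilon$-neighbourhood of $\varphi(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the Euclidean metric and $\delta>0$. Let $h_t$ be a smooth family of convex combinations of $h$ and $\varphi^*h$, equal to $h$ for $t\leq\delta/3$ and to $\varphi^*h$ for $t\geq2\delta/3$. Then $M=(\mathbb{R}^3,dt^2-h_t)$ is globally hyperbolic, and its coordinate speed of light is bounded independently of $\delta$. Let $i_\pm$ be the inclusions of $M_-=\{t<\delta/3\}$ and $M_+=\{t>2\delta/3\}$ in $M$. These regions embed in $\mathbb{M}^3$ by $j_-(t,x)=(t,x)$ and $j_+(t,x)=(t,\varphi(x))$. By the time-slice axiom,
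\[
\vartheta=\mc{U}(j_+)\,\mc{U}(i_+)^{-1}\,\mc{U}(i_-)\,\mc{U}(j_-)^{-1}
\]
is an automorphism of $\mc{U}(\mathbb{M}^3)$.

Applied to subspacetimes, the time-slice axiom says that the algebra of a region is contained in that of any region in whose domain of dependence it lies. So each of the four maps, and each inverse, takes the algebra of a relatively compact region into another such algebra. By Definition~\ref{def:lc}(iii), $\vartheta^{\pm1}$ extend normally to the local von Neumann algebras, and hence to $\alg{A}$.

An observable based on $d$ is carried by the first three maps to one based, at time $\delta$, on an $O(\delta)$-neighbourhood of $d$. Its image under $\vartheta$ is therefore based, at time zero, on an $O(\delta)$-neighbourhood of $\varphi(d)$. The constants depend only on $\varphi$, so (ii) holds for small $\delta$. If $\operatorname{dist}(d,K)>\varepsilon$ and $\delta$ is small, the whole process takes place in a double cone on which the two metrics agree and $j_\pm=i_\pm$. Functoriality then gives (i).
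\end{proof}

\begin{prop}
\label{prop:disc}
A representation that is localisable in one disc is a DHR representation.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:ss} it suffices to treat an irreducible $\rho$ localised in a disc $D$. By duality, $\rho$ is an endomorphism of $\alg{A}$. Let $d\subset D$ be any concentric disc, and choose $\varphi$ with $\varphi(d)\supset\overline{D}$. For small $\varepsilon$, the automorphism $\vartheta$ of Lemma~\ref{lem:deform} maps the algebras of small discs in $d^c$ into algebras of discs in $D^c$. So $\vartheta^{-1}\rho\vartheta$ is localised in $d$.

By Proposition~\ref{prop:ss}, $\rho$ is equivalent to a translate $\rho_a$ localised in $D+a$, and the intertwiner is local by duality. Endomorphisms localised in disjoint discs commute, so for large $a$
\[
\vartheta^{-1}\rho\vartheta\cong\vartheta^{-1}\rho_a\vartheta=\rho_a\cong\rho.
\]
Thus $\rho$ is localisable in arbitrarily small discs. Its class is invariant under spacetime translations, so it is localisable in every double cone.
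\end{proof}

The next result constructs representations from the inclusion $N_p\subset B_p$. It takes the place of the canonical endomorphism in~\cite{LR,KLM}, and does not need finite index.

\begin{prop}
\label{prop:reg}
Let $(X,Y)$ be a pair of cones, or a pair consisting of a disc $X$ and the exterior $Y$ of a concentric disc. Let $(X,Y^+)$ be a pair of the same kind with $Y\Subset Y^+$. Then there are a representation $\rho$ localised in $X$, a transporter $U$ of $\rho$ into $Y^+$, and an isometry $s\in\R(Y^+)$, such that for all $b\in B(X,Y)$
\[
UbU^*\in\R(X),\qquad Ubs\in N(X,Y^+),\qquad s^*bs=E(b).
\]
\end{prop}
\begin{proof}
Write $N=N(X,Y)$, $B=B(X,Y)$ and $Z=(Y^+)^c$.

\emph{Step 1: a unitary that conjugates $B$ into $N$.} Put $C=\R(Z\cap X^c)$ and $M=B\vee C$. Then $N(Z,Y)\subset M\subset B(Z,Y)$, so $M$ is a factor. Consider the minimal Stinespring dilation of $E:M\to\mc{B}(\mc{H}_0)$. It is a normal representation of $M$ on a separable space, and its commutant contains a copy of $N(Z,Y)'$. Both $N(Z,Y)'$ and $M'$ contain $\R(Y^+\cap Y^c)$. By (A1), the dilation is equivalent to the identity representation of $M$. So there is an isometry $s\in N(Z,Y)'\subset\R(Y^+)$ such that $s^*ms=E(m)$ for $m\in M$, and $Ms\mc{H}_0$ is total. Since $C$ commutes with $B$ and $s$, the set $Bs\mc{H}_0$ is already total.

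Let $\mc{X}$ be the $\sigma$-weak closure of $Bs$. Then
\[
B\mc{X}N\subset\mc{X},\qquad\mc{X}^*\mc{X}\subset N,\qquad\mc{X}\subset B(X,Y^+).
\]
Choose a maximal family $t_0=s,t_1,t_2,\dots$ of non-zero partial isometries in $\mc{X}$ with orthogonal ranges. Then $\sum_kt_kt_k^*=I$. Otherwise $(I-\sum_kt_kt_k^*)\mc{X}$ would contain a non-zero element of $\mc{X}$, whose polar part would extend the family. Since $N$ is an infinite factor and $t_0^*t_0=I$, there are partial isometries $a_k\in N$ with $a_ka_k^*=t_k^*t_k$ and $\sum_ka_k^*a_k=I$. Then $t=\sum_kt_ka_k$ is a unitary in $\mc{X}$. Hence $t^*Bt\subset N$ and $t^*Bs\subset N$.

\emph{Step 2: a unitary that conjugates $N$ into $\R(X)$.} Choose $Y\Subset Y_1\Subset Y^+$ and a Type I factor $\mc{T}$ between $\R(Y)$ and $\R(Y_1)$. Its minimal projections are equivalent to $I$ in $\R(Y^+)$ by (A1), so it has matrix units $y_jy_k^*$ with isometries $y_j\in\R(Y^+)$. Take isometries $x_j\in\R(X)$ with $\sum_jx_jx_j^*=I$. Then $w=\sum_jx_jy_j^*$ is a unitary in $N(X,Y^+)$. It satisfies $wy_jy_k^*w^*=x_jx_k^*$, and $wxw^*=\sum_jx_jxx_j^*$ for $x\in\R(X)$. Thus $wNw^*\subset\R(X)$. The unitary $U=wt^*\in B(X,Y^+)$ satisfies the displayed relations of the proposition.

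\emph{Step 3: the representation.} Choose $X\Subset X_1\Subset X_2\Subset Z$ of the same type as $X$. Since $U$ commutes with $C$, (T1) gives $U\R(X_1)U^*\subset\R(X_1)$.

Given a disc $D$, choose a compactly supported diffeomorphism $\varphi$ that is the identity on $X_2$ and maps $\overline{D}$ into $Z$. For discs a radial map will do. For cones, let $\varphi^{-1}$ push the tip of $Y^+$ along its axis to beyond $D$. The compact set $\varphi(\overline{D}\setminus X_1)$ lies in $Z\cap X^c$. So for small $\varepsilon$ the automorphism $\vartheta$ of Lemma~\ref{lem:deform} is trivial on $X_1$ and maps $\R(D\cap X_1^c)$ into $C$. By Proposition~\ref{prop:disc}, $\vartheta$ is localisable in a disc disjoint from $D\cup X_1$. Hence $\vartheta=\Ad z$ on $D\cup X_1$ for some unitary $z$.

The normal map $\rho_D=\Ad(z^*Uz)$ on $\R(D)$ equals $\Ad U$ on $D\cap X_1$ and is the identity on $D\cap X_1^c$. By (T1) these two properties determine it. So the maps $\rho_D$ are compatible and define a representation $\rho$. Since $U$ commutes with $C$, this representation is the identity on $X^c$ and equals $\Ad U$ on $Z$.
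\end{proof}

\begin{corollary}
\label{cor:gen}
In the situation of Proposition~\ref{prop:reg}, let $\mc{W}$ be the set of transporters into $Y^+$ of irreducible representations localised in $X$.
\begin{enumerate}[\upshape(i)]
\item $B(X,Y)$ is contained in the von Neumann algebra generated by $N(X,Y^+)$ and $\mc{W}$.
\item For each non-zero $b\in B(X,Y)$ there are $W\in\mc{W}$ and $y,s\in\R(Y^+)$ such that $Wybs$ is a non-zero element of $N(X,Y^+)$. In particular $E(Wyb)\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:ss}, there are minimal projections $e_k\in\rho(\alg{A})'$ with sum $I$. By (A1) we can write $e_k=x_kx_k^*$ and $U^*e_kU=y_ky_k^*$, with isometries $x_k\in\R(X)$ and $y_k\in\R(Y^+)$. Then $W_k=x_k^*Uy_k$ lies in $\mc{W}$, and $U=\sum_kx_kW_ky_k^*$. Now (i) follows from $B(X,Y)\subset U^*\R(X)U$. If $b\neq0$ then $bs\neq0$, because $E$ is faithful. So $W_ky_k^*bs=x_k^*Ubs$ is non-zero for some $k$, which gives (ii).
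\end{proof}

We come to the bridge. For $h,c>0$, let $p(h,c)$ be the pair formed by the cone $\{x_2>h+c|x_1|\}$ and its negative. Put
\[
S(h,c)=\{|x_2|<h+c|x_1|\},\qquad\text{so that}\qquad B_{p(h,c)}=\R(S(h,c))'.
\]

\begin{prop}
\label{prop:bridge}
Let $S=S(1,c)$ and $V=\{|x_1|<1+\kappa|x_2|\}$, where $0<\kappa<1/c$. There is a local unitary $v$ such that $v\R(S)v^*$ commutes with $\R(V)$.
\end{prop}
\begin{proof}
The regions $S$ and $V$ cross in a bounded set. Choose discs $D_1\Subset\dots\Subset D_5$ centred at the origin with $2S\cap2V\subset D_1$. Let $K=D_5\cap D_1^c$, and glue the planar regions
\[
\Sigma_1=K\cup(2S\cap D_5),\qquad\Sigma_2=K\cup(2V\cap D_5)
\]
along the annulus $K$ only. No point of $\partial D_1$ lies in both regions, so the result is a Hausdorff flat surface $\Sigma$. On $\Sigma$ the two regions pass over each other without meeting.

For a flat surface $X$, let $M(X)$ be the domain of dependence of $\{0\}\times X$ in $\mathbb{R}\times X$. The spacetime $M(\Sigma_j)$ embeds both in $\mathbb{M}^3$ and in $M(\Sigma)$. Put
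\[
K_0=D_4\cap D_2^c,\qquad X_1=K_0\cup(S\cap D_4),\qquad X_2=K_0\cup(V\cap D_4).
\]
Then $M(X_j)$ is relatively compact in $M(\Sigma_j)$. By Definition~\ref{def:lc}(iii), $\pi_{M(\Sigma)}$ gives faithful normal representations $\theta_j$ of $\R(X_j)$. They agree on $\R(K_0)$ by functoriality. By Einstein causality, $\theta_1(\R(S\cap D_4))$ commutes with $\theta_2(\R(V\cap D_4))$. After an infinite amplification, (A1) gives unitaries $T_j$ with $\theta_j=\Ad T_j$. Then $u=T_2^*T_1$ satisfies
\begin{equation}
\label{eq:u}
u\in B(D_2,D_4^c),\qquad u\R(S\cap D_4)u^*\subset\R(V\cap D_4)'.
\end{equation}

The unitary $u$ may act in an uncontrolled way outside $D_4$. To remove this action, apply Proposition~\ref{prop:reg} with $X=D_2$, $Y=D_4^c$ and $Y^+=D_3^c$. We obtain $\rho$ and $U$, with $u_1=UuU^*\in\R(D_2)$. Since $c\kappa<1$, there is a disc disjoint from $S\cup V$, and $\rho$ is localisable in it by Proposition~\ref{prop:disc}. So $\rho=\Ad z$ on $S\cup V$, where $z$ is a local unitary by duality. Put $v=z^*u_1z$.

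By (T1) it suffices to consider $x\in\R(d)$ and $y\in\R(d')$ for discs $d\subset S$ and $d'\subset V$, each contained in $D_3$ or in $D_2^c$. We have
\[
z\,[vxv^*,y]\,z^*=[u_1\rho(x)u_1^*,\rho(y)].
\]
If both discs lie in $D_3$, this equals $U[uxu^*,y]U^*$, which vanishes by~\eqref{eq:u}. Otherwise one of them lies in $D_2^c$. Then $u_1$ commutes with $\rho(x)$ or with $\rho(y)$. The discs are also disjoint, so the commutator vanishes again.
\end{proof}

\section{Stringlike localised sectors}
\label{sec:bf}
In this section we show that the representations found in Corollary~\ref{cor:gen} are BF representations with finite statistics. We first isolate the part of a two-cone algebra that comes from DHR sectors.

\begin{lemma}
\label{lem:exp}
Let $M$ be a von Neumann algebra with separable predual, and let $E$ be a faithful normal conditional expectation onto a subalgebra $M_1\otimes M_2$ with $M_1'\cap M=M_2$. Let $L$ be generated by $M_1\otimes M_2$ and a set of unitaries $U\in M$ with $UM_1U^*\subset M_1$. Then there is a normal conditional expectation $E_L$ from $M$ onto $L$ with $E\circ E_L=E$.
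\end{lemma}
\begin{proof}
Choose faithful normal states $\omega_j$ on $M_j$ and let $\omega=(\omega_1\otimes\omega_2)\circ E$. For $U$ as in the statement, the endomorphism $\rho=\Ad U$ of $M_1$ has the faithful normal left inverse
\begin{equation}
\label{eq:left}
\lambda(x)=(\id\otimes\omega_2)E(U^*xU).
\end{equation}
So $\rho\circ\lambda$ is an expectation onto $\rho(M_1)$, and the modular groups satisfy $\sigma_t^{\omega_1\circ\lambda}\circ\rho=\rho\circ\sigma_t^{\omega_1}$. With the Connes cocycle $u_t=[D\omega_1:D(\omega_1\circ\lambda)]_t\in M_1$ we get $\sigma_t^{\omega_1}\rho\,\sigma_{-t}^{\omega_1}=\Ad u_t\circ\rho$. The left hand side is implemented by $\sigma_t^\omega(U)$. Hence $U^*u_t^*\sigma_t^\omega(U)\in M_1'\cap M=M_2$. Thus $L$ is invariant under $\sigma^\omega$, and (A5) applies.
\end{proof}

Let $r=(\Lambda,\Gamma)$ be a pair of cones. Define $B_r^\loc$ as the algebra generated by $N_r$ and the transporters into $\Gamma$ of the irreducible DHR representations localised in $\Lambda$. Lemma~\ref{lem:exp} gives an expectation $E_r^\loc:B_r\to B_r^\loc$ with $E\circ E_r^\loc=E$. Given discs $d\subset\Lambda$ and $d'\subset\Gamma$, it is enough to use transporters into $d'$ of representations localised in $d$. These lie in $\R(D)$ for any disc $D\supset d\cup d'$.

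\begin{lemma}
\label{lem:bloc}
The algebra $B_r^\loc$ is the weak closure of the set of local elements of $B_r$. Moreover, let $(\Lambda,\Gamma^+)$ be a pair of cones with $\Gamma\subset\Gamma^+$. Let $W$ be a transporter into $\Gamma^+$ of an irreducible $\tau$ localised in $\Lambda$. Then for $y\in\R(\Gamma^+)$ and $b\in B_r$,
\begin{equation}
\label{eq:coef}
E(WyE_r^\loc(b))=\begin{cases}E(Wyb)&\text{if $\tau$ is a DHR representation,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $L$ be the weak closure in question. We have just seen that $B_r^\loc\subset L$. Suppose $\tau$ is not a DHR representation. Then Lemma~\ref{lem:detect}, with $Z$ a large disc, and Proposition~\ref{prop:disc} give $E(Wyb)=0$ for local $b\in B_r$, and hence for all $b\in L$. If $\tau$ is a DHR representation, then $Wy$ lies in the weakly closed span of $\R(\Gamma^+\cap\Gamma^c)B_r^\loc$. The first factor can be pulled out of $E$, and $E(b_0E_r^\loc(b))=E(b_0b)$ for $b_0\in B_r^\loc$. This proves~\eqref{eq:coef}.

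For $b\in L$ it now follows that $E(Wy(b-E_r^\loc(b)))=0$ for all $\tau$, $W$ and $y$. By Corollary~\ref{cor:gen}(ii), $b=E_r^\loc(b)$.
\end{proof}

In the situation of Proposition~\ref{prop:bridge}, put $\Xi=\{x_1>1+\kappa|x_2|\}$ and $r=(\Xi,-\Xi)$. Then $\R(V)'=B_r$. Since $v$ is local and $\R(S)$ is generated by local operators, the lemma gives
\begin{equation}
\label{eq:bridge}
v\R(S)v^*\subset B_r^\loc.
\end{equation}
This is the form in which the bridge will be used.

\begin{prop}
\label{prop:narrow}
A representation that is localisable in both members of one pair of cones is a BF representation.
\end{prop}
\begin{proof}
Let $0<c_0<c$, and put $q=p(1,c_0)$ and $p=p(1,c)$. The cones of $p$ are narrower than those of $q$. We claim that for large $h$
\begin{equation}
\label{eq:narrow}
B_{p(h,c_0)}\subset N_q\vee B_p.
\end{equation}
Take $S=S(1,c)$, and $\Xi$, $r$, $v$ as in~\eqref{eq:bridge}. Fix a disc $d\subset\Xi$, and a disc $D$ centred at the origin with $d\subset D$ and $v\in\R(D)$. Let $h$ exceed the radius of $D$, so that $S_0=S(h,c_0)$ contains $D$. Define
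\[
C=\R(\Xi\cap S_0^c)\vee\R((-\Xi)\cap S_0^c),\qquad M=B_r^\loc\cap C',\qquad M_\pm=\R(\pm\Xi)\cap C'.
\]
We first show that $M\subset\R(S_0)$.

The expectation $E$ maps $M$ onto $M_+\otimes M_-$. By (T1) we have $\R(\pm\Xi)\subset M_\pm\vee C$, so $M_+'\cap M=M_-$ by~\eqref{eq:irr}. Let $L\subset M$ be generated by $M_\pm$ and the transporters into $-d$ of irreducible DHR representations localised in $d$. These transporters commute with $C$, so they conjugate $M_+$ into itself. Lemma~\ref{lem:exp} gives $E_L:M\to L$. For $m\in M$, the element $m'=m-E_L(m)$ satisfies $E(Lm')=0$. Since $B_r^\loc$ is the weakly closed span of $CL$, we get $E(m'^*m')=0$. Therefore $M=L$.

The transporters generating $L$ lie in $\R(D)$. Consider the cone $T=\{|x_2|<h+c_0x_1\}\subset S_0$. The region $T^c$ is covered, up to lines, by $\Xi^c$ and $\Xi\cap S_0^c$. So $M_+\subset\R(T)$ by duality, and likewise $M_-\subset\R(-T)$. Hence $M\subset\R(S_0)$.

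Now let $x\in(N_q\vee B_p)'=N_q'\cap\R(S)$. Both $x$ and $v$ commute with $C$, so $vxv^*\in M$ by~\eqref{eq:bridge}. As $v\in\R(S_0)$, it follows that $x\in\R(S_0)$. Taking commutants proves~\eqref{eq:narrow}.

By Proposition~\ref{prop:ss} it suffices to prove the proposition for irreducible $\rho$, and the class of $\rho$ is Poincar\'e invariant. So there is a $c_0$ such that, for every $h$, the representation $\rho$ is localisable in both cones of $p(h,c_0)$. Let $c>c_0$, take $h$ as in~\eqref{eq:narrow}, and localise $\rho$ in the upper cone of $p(h,c_0)$, with transporter $U$ into the lower one. Then $U^*$ lies in the weakly closed span of $B_pN_q$. Since $E(UU^*)=I$, there is a $b\in B_p$ with $E(Ub)\neq0$. By Lemma~\ref{lem:detect}, applied to the pair $q$, the representation $\rho$ is localisable in the upper cone of $p$. This cone is arbitrarily narrow. Every spacelike cone contains a Poincar\'e transform of the causal completion of a sufficiently narrow cone, so $\rho$ is a BF representation.
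\end{proof}

\begin{theorem}
\label{thm:index}
Every BF representation is a direct sum of irreducible representations with finite statistics. There are countably many BF sectors $\rho_i$, and $[B_r:N_r]=\sum_id(\rho_i)^2$ for every pair $r$ of cones.
\end{theorem}
\begin{proof}
Decomposability and countability are part of Proposition~\ref{prop:ss}. Write $r=(\Lambda,\Gamma)$. Let $\rho$ be an irreducible BF representation localised in a cone $\Lambda_0\Subset\Lambda$, with a transporter $U$ into $\Gamma$, and put $\sigma=\Ad U^*\circ\rho$.

The left inverse~\eqref{eq:left} gives a normal expectation from $\R(\Lambda)$ onto $\rho(\R(\Lambda))$. Next, $U^*$ is a transporter of $\sigma$ for the pair $(\Lambda^c,\Lambda_0)$. So there is also a normal expectation from $\R(\Lambda^c)$ onto $U^*\R(\Lambda^c)U$. Conjugating by $U$ gives one from $\rho(\R(\Lambda))'$ onto $\R(\Lambda)'$. By (A2), the irreducible endomorphism $\rho$ of $\R(\Lambda)$ has finite index.

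Corollary~\ref{cor:gen}(ii), with $b=U$, gives an irreducible $\tau$ with transporter $W$ such that $E(WyU)\neq0$. By Proposition~\ref{prop:narrow}, $\tau$ is a BF representation. A non-zero slice of $E(WyU)$ intertwines the identity and $\tau\circ\rho$ on $\R(\Lambda)$. By Frobenius reciprocity (A3), $\tau$ is conjugate to $\rho$ as an endomorphism of $\R(\Lambda)$. The solutions of the conjugate equations are also intertwiners of representations of $\alg{A}$. So $\rho$ has finite statistics, and $d(\rho)$ is its dimension as an endomorphism of $\R(\Lambda)$.

If there are infinitely many sectors, the index is infinite by~\eqref{eq:orth} and (A3). Suppose there are finitely many, and choose $\rho_i,\sigma_i,U_i$ as above. Let $\overline{\sigma}_i$ be the conjugate endomorphism of $\R(\Gamma)$, let $R_i\in\Hom(\id,\sigma_i\overline{\sigma}_i)$ be an isometry, and put $b_i=U_iR_i$. Then
\[
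b_in=\theta_i(n)b_i\quad(n\in N_r),\qquad\text{where }\theta_i=\rho_i\otimes\overline{\sigma}_i
\]
acts on $\R(\Lambda)\otimes\R(\Gamma)$. The $\theta_i$ are irreducible and inequivalent, so $E(b_ib_j^*)=\delta_{ij}\lambda_iI$ with $\lambda_i>0$.

The conjugate equations give $U_i\in\R(\Gamma)b_i$, so $U_i\R(\Gamma)\subset N_rb_i$. If $E(b_ib)=0$ for all $i$, it follows that $E(U_iyb)=0$ for $y\in\R(\Gamma)$. Using the collar algebra, this extends to $y\in\R(\Gamma^+)$. Then $b=0$, by Corollary~\ref{cor:gen}(ii) and Proposition~\ref{prop:narrow}. Consequently $b=\sum_i\lambda_i^{-1}b_i^*E(b_ib)$ for every $b\in B_r$. The dual canonical endomorphism of $N_r\subset B_r$ is therefore $\bigoplus_i\theta_i$, and its dimension $\sum_id(\rho_i)^2$ is the index (A3).
\end{proof}

\section{The centre and finiteness}
\label{sec:centre}
Monodromy can be read off from the commutator of two transporters whose endpoints alternate.

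\begin{lemma}
\label{lem:mono}
Let $\Lambda_1,\dots,\Lambda_4$ be mutually separated cones in cyclic order. Let $\rho$ be an irreducible BF representation localised in $\Lambda_1$, with a transporter $U$ into $\Lambda_3$. Then $\rho$ is degenerate if and only if $U$ commutes with $B(\Lambda_2,\Lambda_4)$.
\end{lemma}
\begin{proof}
Let $\tau$ be an irreducible BF representation localised in $\Lambda_2$, with a transporter $W$ into $\Lambda_4$. Put $\sigma=\Ad U^*\circ\rho$. We compute the braiding of $\sigma$ and $\tau$ as in~\cite[Section 2]{N}, with $\Lambda_1$ as auxiliary cone. We have $W\in\R(\Lambda_1^c)$, and on this algebra the extension of $\sigma$ is $\Ad U^*$. The spectator morphisms $(\sigma,\tau)$ and $(\sigma,\Ad W^*\circ\tau)$ have opposite orientations. So the operators $\varepsilon_{\sigma,\tau}$ and $\varepsilon_{\tau,\sigma}^{-1}$ are, in some order,
\[
I\qquad\text{and}\qquad W\sigma(W^*)=WU^*W^*U.
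\]
Thus the monodromy of $\rho$ and $\tau$ is trivial if and only if $U$ commutes with $W$. This proves one implication.

Conversely, let $\rho$ be degenerate and enlarge $\Lambda_4$ slightly to $\Lambda_4^+$. By the same computation and Proposition~\ref{prop:narrow}, $U$ commutes with the set $\mc{W}$ of Corollary~\ref{cor:gen}. It also commutes with $N(\Lambda_2,\Lambda_4^+)$, and hence with $B(\Lambda_2,\Lambda_4)$.
\end{proof}

For the rest of this section we fix the following configuration. Let $p=p(1,1)=(\Lambda_2,\Lambda_4)$ and $S=S(1,1)$. Take $r=(\Xi,-\Xi)$ and $v$ as in~\eqref{eq:bridge}, and a disc $D$ centred at the origin with $v\in\R(D)$. Choose a narrow cone $\Lambda_1\Subset\Xi$ around the positive $x_1$-axis, separated from $D$, $\Lambda_2$ and $\Lambda_4$. Put $\Lambda_3=-\Lambda_1$ and $q=(\Lambda_1,\Lambda_3)$. Then $B_q\subset B_r$, and $v$ commutes with $B_q$.

\begin{theorem}
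\label{thm:centre}
An object of $\bfm^{\alg{A}}$ is degenerate if and only if it is a DHR representation.
\end{theorem}
\begin{proof}
DHR representations are degenerate by~\cite[Lemma 2.14]{N}. Subobjects of degenerate objects are degenerate, so for the converse we may take $\rho$ irreducible. Localise it in $\Lambda_1$, with a transporter $U$ into $\Lambda_3$. By Lemma~\ref{lem:mono}, $U\in B_p'=\R(S)$. By~\eqref{eq:bridge},
\[
U=vUv^*\in B_r^\loc.
\]
Hence $E(UE_r^\loc(U^*))=I$, and~\eqref{eq:coef} shows that $\rho$ is a DHR representation.
\end{proof}

We have a conditional expectation for the inclusion $B_p^\loc\subset B_p$. The bridge provides one for the inclusion of the commutants, and this is the source of finiteness.

\begin{theorem}
\label{thm:finite}
The index $[B_p:B_p^\loc]$ is finite. There are BF sectors $\tau_1,\dots,\tau_n$, with $n\leq[B_p:B_p^\loc]$, such that every BF sector is contained in $\gamma\otimes\tau_j$ for some $j$ and some DHR sector $\gamma$.
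\end{theorem}
\begin{proof}
\emph{Step 1: $B_p\cap B_q'=B_p^\loc$.} Since DHR sectors are degenerate, Lemma~\ref{lem:mono} gives
\begin{equation}
\label{eq:comm}
B_p^\loc\subset B_q',\qquad B_q^\loc\subset B_p'.
\end{equation}
It remains to show that an element $b\in B_p\cap B_q'$ with $E_p^\loc(b)=0$ vanishes. Suppose it does not. Enlarge $\Lambda_4$ slightly to $\Lambda_4^+$. Take $W,y,s$ as in Corollary~\ref{cor:gen}(ii), where $W$ is a transporter of the irreducible BF representation $\tau$. Consider the closed subspace
\[
\mc{K}=\{\xi\in\mc{H}_0: Wa\xi=aW\xi\text{ for all }a\in B_q\}.
\]
Both $ybs$ and $Wybs$ commute with $B_q$. So $\mc{K}$ contains the range of $ybs$, and is non-zero.

By its definition $\mc{K}$ is invariant under $B_q$, and hence under $\R(\Lambda_1)$ and $\R(\Lambda_3)$. It is invariant under the algebra of the complement of the four cones, which commutes with $W$ and $B_q$. Put $\sigma=\Ad W^*\circ\tau$. By~\eqref{eq:trans}, $\mc{K}$ is also invariant under $\R(\Lambda_2)$ and $\sigma(\R(\Lambda_4^+))$. As $\sigma$ is localised in $\Lambda_4^+$, (T1) shows that $\mc{K}$ is invariant under $\sigma(\alg{A})$. But $\sigma$ is irreducible, so $\mc{K}=\mc{H}_0$.

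Thus $W$ commutes with $B_q$. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:centre}, $\tau$ is a DHR representation. Then~\eqref{eq:coef} gives $E(Wyb)=0$, a contradiction.

\emph{Step 2: the second expectation.} Put $P=\R(S)=B_p'$ and $L=P\vee B_q$. By Step 1, $L=(B_p^\loc)'$.

We first note that $E_r^\loc$ restricts to $E_q^\loc$ on $B_q$. Indeed, $B_r^\loc$ is generated by $B_q^\loc$ and the collar algebra of $q$ in $r$. So if $b\in B_q$ and $E_q^\loc(b)=0$, then $E(B_r^\loc b)=0$, which means $E_r^\loc(b)=0$.

By~\eqref{eq:bridge} we have $vLv^*\subset B_r$. Hence
\[
\widetilde{E}(x)=v^*E_r^\loc(vxv^*)v
\]
is a normal unital completely positive map on $L$ that fixes $P$ pointwise. The algebra $C=\R(S\cap\Lambda_1^c\cap\Lambda_3^c)\subset P$ commutes with $B_q$, and by (T1) the products $cb$, with $c\in C$ and $b\in B_q$, span a weakly dense $*$-subalgebra of $L$. For these, $\widetilde{E}(cb)=c\,E_q^\loc(b)$, which lies in $P$ by~\eqref{eq:comm}. So $\widetilde{E}$ is a normal conditional expectation from $(B_p^\loc)'$ onto $B_p'$. The inclusion $B_p^\loc\subset B_p$ is irreducible by~\eqref{eq:irr}, so its index is finite by (A2).

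\emph{Step 3: counting.} Consider irreducible BF representations $\tau_j$ localised in $\Lambda_2$, with transporters $W_j$ into $\Lambda_4$, such that $E_p^\loc(W_iW_j^*)=0$ for $i\neq j$. By (A3), such a family has at most $[B_p:B_p^\loc]$ members. Choose a maximal one.

Let $\tau$ be any irreducible BF representation localised in $\Lambda_2$, with transporter $W$. By maximality, $b=E_p^\loc(W_jW^*)\neq0$ for some $j$. Corollary~\ref{cor:gen}(ii) gives an irreducible $\gamma$, with a transporter $Z$, such that $E(Zyb)\neq0$. By~\eqref{eq:coef}, $\gamma$ is a DHR representation and $E(ZyW_jW^*)\neq0$. By~\eqref{eq:trans}, a non-zero slice of this element intertwines $\tau$ and $\gamma\otimes\tau_j$.
\end{proof}

\section{The field net}
\label{sec:field}
Assume now that the DHR sectors are bosonic and translation covariant with positive energy. There are countably many of them, so the results of~\cite{N} apply. Let $\alg{F}$ be the field net, acting on $\mc{H}\supset\mc{H}_0$. Let $G$ be the gauge group, $\alpha_g$ its action, and $m=\int_G\alpha_g\,dg$. The group $G$ fixes $\mc{H}_0$ pointwise, and we identify $\alg{A}$ with $\alg{F}^G$. For a DHR endomorphism $\gamma$, let $H_\gamma$ be the space of $\psi\in\alg{F}$ with $\psi a=\gamma(a)\psi$ for all $a\in\alg{A}$.

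We use the following results of~\cite{N}. Each $\tau\in\bfm^{\alg{A}}$ has an extension $\Phi(\tau)\in\bfm^{\alg{F}}$ that commutes with $G$, and $\Phi$ is a braided tensor functor (Theorem 4.3 and Proposition 6.1). If $\gamma$ is a DHR sector, then $\Phi(\gamma)$ is a multiple of the identity (Proposition 6.2). The functor $H$ is an equivalence if every irreducible object of $\bfm^{\alg{F}}$ is contained in some $\Phi(\tau)$ (Propositions 6.4 and 7.1). We also use M\"uger's theorem that the crossed product of a braided tensor $C^*$-category by its centre, when the latter is bosonic, has trivial centre~\cite[Section 4]{Mueger}.

\begin{theorem}
\label{thm:field}
The functor $H:\bfm^{\alg{A}}\rtimes\dhr^{\alg{A}}\to\bfm^{\alg{F}}$ is an equivalence, and $\bfm^{\alg{F}}$ is a unitary modular tensor category.
\end{theorem}
\begin{proof}
Let $\eta$ be an irreducible BF representation of $\alg{F}$. On the complement of any cone, its restriction to $\alg{A}$ is equivalent to the representation of $\alg{A}$ on $\mc{H}$, which is a countable sum of DHR representations. By Lemma~\ref{lem:loc}, Proposition~\ref{prop:narrow} and Theorem~\ref{thm:index}, the restriction contains an irreducible $\tau\in\bfm^{\alg{A}}$. Let $T:\mc{H}_0\to\mc{H}$ be an isometry with $T\tau(a)=\eta(a)T$ for $a\in\alg{A}$.

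Let $\alg{F}_0$ be the $*$-algebra spanned by the elements $a\psi$, with $a\in\alg{A}$, $\psi\in H_\gamma$ and $\gamma$ irreducible. Put $\Psi(F)=T^*\eta(F)T$. Then
\[
\Psi(a\psi)=\tau(a)\Psi(\psi),\qquad\Psi(\psi)\in\Hom(\tau,\tau\circ\gamma).
\]
So $\Psi(\psi)=0$ unless $\gamma$ is one of the finitely many sectors contained in $\overline{\tau}\otimes\tau$. Let $\mc{V}\subset C(G)$ be the finite-dimensional space spanned by the matrix coefficients of the corresponding representations of $G$. All norms on $\mc{V}$ are equivalent, so there is a constant $k$ with $|f(e)|\leq k\int_G|f|\,dg$ for $f\in\mc{V}$.

For finitely many $F_i\in\alg{F}_0$ and $\xi_i\in\mc{H}_0$, the function
\[
f(g)=\sum_{i,j}\langle\xi_i,\Psi(\alpha_g(F_i^*F_j))\xi_j\rangle
\]
is non-negative and lies in $\mc{V}$. Therefore
\[
\Big\|\sum_i\eta(F_i)T\xi_i\Big\|^2\leq k\sum_{i,j}\langle\xi_i,\tau(m(F_i^*F_j))\xi_j\rangle=k\,\Big\|\sum_i\Phi(\tau)(F_i)\xi_i\Big\|^2.
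\]
The last equality holds because $\Phi(\tau)$ extends $\tau$ and commutes with $G$. So $\Phi(\tau)(F)\xi\mapsto\eta(F)T\xi$, extended by zero on the orthogonal complement, is a non-zero bounded operator. It intertwines $\Phi(\tau)$ and $\eta$ on $\alg{F}_0$, and by local normality on $\alg{F}$. Hence $\eta$ is contained in $\Phi(\tau)$, and $H$ is an equivalence.

By Theorem~\ref{thm:finite}, $\tau$ is contained in some $\gamma\otimes\tau_j$. So $\eta$ is contained in one of the finite-dimensional objects $\Phi(\tau_1),\dots,\Phi(\tau_n)$, and $\alg{F}$ has finitely many BF sectors. By Theorem~\ref{thm:centre} and M\"uger's theorem, the centre of $\bfm^{\alg{F}}$ is trivial.
\end{proof}

\section{Conclusions and open problems}
For tame, locally covariant nets in $d=2+1$, the DHR sectors are the only obstruction to modularity. If there are no non-trivial ones, $\bfm^{\alg{A}}$ itself is modular, and its global dimension is the two-cone index. If they are bosonic, the passage to the field net proposed in~\cite{N} always leads to a modular category, even when the observables have infinitely many sectors. Parts (i)--(iii) of Theorem~\ref{thm:main} hold in the presence of fermions as well. In particular, a tame, locally covariant net in which all monodromies are trivial has no stringlike localised sectors other than DHR sectors.

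The following questions are not settled here.
\begin{enumerate}[(i)]
\item We have assumed (T2) and (T3). Do they follow from a mass gap and a phase space condition such as nuclearity?
\item Local covariance is used to deform regions and to build a bridge. Can the conclusions of Lemma~\ref{lem:deform} and Proposition~\ref{prop:bridge} be derived from assumptions on Minkowski space alone, such as the existence of a stress-energy tensor?
\item Theorem~\ref{thm:main} is a structure theorem and does not construct models. To our knowledge, no local Poincar\'e covariant net on $\mathbb{M}^3$ with non-trivial monodromy has been constructed, tame or not. Which modular categories occur?
\end{enumerate}

\appendix
\section{}
We list the facts on von Neumann algebras used above. All Hilbert spaces are separable.
\begin{enumerate}[({A}1)]
\item Quasi-equivalent representations with properly infinite commutants are unitarily equivalent. In a factor, a non-zero projection that commutes with a unital properly infinite subalgebra is equivalent to $I$.
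\item Let $N\subset M$ with $N'\cap M=\mathbb{C}I$. A normal conditional expectation $M\to N$ is faithful and unique. Any two normal faithful semifinite operator valued weights $M\to N$ are proportional, and they correspond bijectively to those from $N'$ to $M'$~\cite{Haagerup}. Consequently, if there are normal conditional expectations $M\to N$ and $N'\to M'$, then the index $[M:N]$ of~\cite{Kosaki} is finite.
\item In the situation of (A2), let $E:M\to N$ be the expectation. If unitaries $u_1,\dots,u_n\in M$ satisfy $E(u_iu_j^*)=\delta_{ij}I$, then $n\leq[M:N]$. Indeed, if $e$ is the Jones projection, the projections $u_i^*eu_i$ are orthogonal, and the dual weight takes the value $I$ on each. For infinite factors, $[M:N]$ is the dimension of the dual canonical endomorphism, which describes $L^2(M)$ as an $N$-$N$-bimodule. An endomorphism of finite index of an infinite factor has a conjugate, and Frobenius reciprocity holds~\cite{Longo,LR}.
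\item A von Neumann subalgebra of a Type I factor that is the range of a normal conditional expectation is atomic~\cite{Tomiyama}.
\item Let $\omega$ be a faithful normal state on $M$. A von Neumann subalgebra is the range of an $\omega$-preserving normal conditional expectation if and only if it is invariant under $\sigma^\omega$. The expectation is then unique, and $\sigma^\omega$ restricts to the modular group of the restricted state~\cite{Takesaki}.
\end{enumerate}

\end{document}
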